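\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ph}{\psi_{\rm hom}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title{Homogenization in oscillating manifolds\\ with an arbitrary profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the Dirichlet integral of maps from an $n$-dimensional domain into the graph of $\delta\varphi(\cdot/\e)$, where $\varphi:\R^m\to\R^{m'}$ is periodic and Lipschitz and $\e\ll\delta\ll1$. For curves we compute the $\Gamma$-limit with no assumption on the level sets of $\varphi$, which settles a conjecture of Braides, Cancedda and Chiad\`o Piat. For $m=2$ we compute it for every $n$, and find a Finsler energy restricted to maps with gradient of rank at most one. This range of dimensions is optimal: whenever $n\ge2$ and $m\ge3$ there is a smooth profile for which the limit depends on the choice of $\delta$ and may fail to be an integral functional of the gradient. As an application we homogenize the $p$-Dirichlet integral, $p\ge2$, of maps into any connected periodic network.
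\end{abstract}

\section{Introduction}

This paper concerns energies of maps whose values lie on a finely corrugated manifold. In contrast with homogenization problems with a fixed target \cite{BM}, the oscillations are carried by the constraint. The model, introduced by Braides, Cancedda and Chiad\`o Piat \cite{BCC}, is the Dirichlet integral of maps from $\Omega\subset\R^n$ into
$$V_\e=\{(y,\delta\varphi(y/\e)):y\in\R^m\}\subset\R^{m+m'},$$
where $\varphi$ is periodic and $\delta=\delta_\e\to0$. In terms of the first $m$ components the energy is
\begin{equation}\label{Fe}
F_\e(u)=\int_\Omega\Bigl(|\nabla u|^2+\delta^2\bigl|\nabla\bigl(\varphi(u/\e)\bigr)\bigr|^2\Bigr)dx .
\end{equation}
If $\delta/\e$ stays bounded, the integrands have standard growth and the classical theory applies \cite{BDF}. We deal with the case $\delta/\e\to+\infty$, in which $u/\e$ is forced to follow the level sets of $\varphi$.

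For $n=1$ the main theorem of \cite{BCC} identifies the $\Gamma$-limit as $\int\ph(u')\,dt$. The density is obtained by homogenizing on each level set, minimizing over the levels and convexifying. Three hypotheses are made:
\begin{itemize}
\item each level set is either connected or without unbounded components, and the first case occurs;
\item on connected levels, the path distance is controlled by the Euclidean one;
\item curves close to a level set are, in a variational sense, almost as expensive as curves lying on a level set.
\end{itemize}
The authors conjecture that the first hypothesis can be removed, at the price of a density that is infinite outside a linear subspace, and ask whether the second can be weakened. They leave the case $n>1$ open. Recently Braides, Kristensen and Scalabrino \cite{BKS} have treated a prototype of the vectorial problem, with $n=m=2$ and $V_\e$ replaced by the square network of mesh $\e$.

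We determine all the dimensions in which the homogenization theorem holds for every profile.
\begin{enumerate}
\item If $n=1$ it holds with none of the three hypotheses. The end-point condition in the cell formula has to be relaxed, and we show by an example that this cannot be avoided.
\item If $m\le2$ it holds for every $n$. For non-constant $\varphi$ the limit carries the constraint $\rank\nabla u\le1$.
\item If $n\ge2$ and $m\ge3$ it fails in every codimension, even for smooth $\varphi$.
\end{enumerate}

For curves, we first homogenize at a fixed ratio $\delta/\e$. The cutting argument of Burago and Perelman \cite{Bu}, also used in \cite{CS,TY}, shows that this produces an error of order $\delta$. The level sets are recovered afterwards by duality. For $n>1$ the main point is the strong density of maps with polygonal image among Sobolev maps of rank at most one. On simply connected domains, Lipschitz maps of this kind factor through trees and can be approximated locally uniformly by smooth ones of rank at most one; see Wenger and Young \cite{WY} and Goldstein and Haj\l asz \cite{GH}. Topological arguments also enter the recovery sequences of \cite{BKS}. We borrow the idea of passing through a tree, but we need convergence of the energies for possibly discontinuous maps on domains of any topology. We obtain it by combining generic grids, as in \cite{Wh}, with coverings of graphs, as in \cite{St}.

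The results are stated in Section~\ref{s2}. Section~\ref{s3} contains the cell formula and the density result, and Section~\ref{s4} the proof of the homogenization theorem. The counterexamples are in Section~\ref{s5}, and the application to networks is in Section~\ref{s6}.

\section{Statement of the results}\label{s2}

Throughout, $\Omega\subset\R^n$ is a bounded connected open set with Lipschitz boundary, and $\varphi:\R^m\to\R^{m'}$ is $\Z^m$-periodic with Lipschitz constant $L$. We define $F_\e$ by \eqref{Fe} on $H^1(\Omega;\R^m)$ and as $+\infty$ elsewhere in $L^2(\Omega;\R^m)$. We assume
$$\delta\to0,\qquad \delta/\e\to+\infty,$$
and compute $\Gamma$-limits in the strong topology of $L^2$.

For $z\in{\rm Im}(\varphi)$, $w\in\R^m$ and $T,r>0$ we set, with $\inf\emptyset=+\infty$,
$$
\psi^z_{T,r}(w)=\frac1T\inf\Bigl\{\int_0^T|\gamma'|^2dt:\ \varphi(\gamma)\equiv z,\ |\gamma(T)-\gamma(0)-Tw|\le rT\Bigr\},
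$$
and
\begin{equation}\label{cell}
\ph^z(w)=\sup_{r>0}\,\liminf_{T\to+\infty}\psi^z_{T,r}(w),\qquad
\ph=\Bigl(\inf_{z\in{\rm Im}(\varphi)}\ph^z\Bigr)^{**},
\end{equation}
where $^{**}$ denotes the lower-semicontinuous convex envelope.

\begin{rmk}
In \cite{BCC} the end-points of $\gamma$ must lie within distance $\sqrt m$ of $0$ and $Tw$. Under the hypotheses of that paper the two definitions of $\ph^z$ agree. Indeed, on a connected level with controlled path distance the end-points can be corrected along paths of length $O(rT+1)$. On a level with no unbounded component, curves have uniformly bounded diameter by periodicity and compactness. In general a bounded tolerance gives the wrong density; see Example~\ref{koch}.
\end{rmk}

Define
$$
F(u)=\begin{cases}\displaystyle\int_\Omega\sum_{j=1}^n\ph(\partial_ju)\,dx&\text{if }u\in H^1(\Omega;\R^m),\ \rank\nabla u\le1\text{ a.e.},\\ +\infty&\text{otherwise.}\end{cases}
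$$
If $\nabla u=a\otimes\nu$ with $|\nu|=1$, the integrand is $\ph(a)$. If $n=1$, the rank condition is void.

\begin{thm}\label{main}
Let $\varphi$ be periodic and Lipschitz. Then $\ph$ is the square of a norm on a linear subspace $W\subset\R^m$, and is $+\infty$ outside $W$. Moreover,
\begin{itemize}
\item[\rm(i)] if $n=1$, then $F_\e$ $\Gamma$-converges to $F$;
\item[\rm(ii)] if $m\le2$ and $\varphi$ is not constant, then $F_\e$ $\Gamma$-converges to $F$ for every $n$;
\item[\rm(iii)] for all $n$ and $m$, the $\Gamma$-limit exists and equals $F(u)$ at every $u\in H^1(\Omega;\R^m)$ with $\rank\nabla u\le1$ a.e.
\end{itemize}
\end{thm}

In cases (i) and (ii) the limit does not depend on $\delta$. This is false in all the remaining dimensions.

\begin{thm}\label{sharp}
Let $n\ge2$, $m\ge3$, $m'\ge1$ and $u_0(x)=(x_1,x_2,0,\dots,0)$. There exist a periodic $\varphi\in C^\infty(\R^m;\R^{m'})$, constants $c_1<c_2$ and a function $\delta_0(\e)$ with $\e\ll\delta_0\ll1$ such that, for every $\Omega$,
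\begin{itemize}
\item[\rm(i)] if $\e\ll\delta\ll\sqrt{\e/|\log\e|}$, then $\Gamma\hbox{-}\limsup F_\e(u_0)\le c_1|\Omega|$;
\item[\rm(ii)] if $\delta_0\le\delta\ll1$, then $\Gamma\hbox{-}\liminf F_\e(u_0)\ge c_2|\Omega|$, and no subsequence of $F_\e$ has a $\Gamma$-limit of the form $\int_\Omega f(\nabla u)\,dx$ on $H^1(\Omega;\R^m)$.
\end{itemize}
\end{thm}

The function $\delta_0$ is not explicit, and we do not compute the limits in these two regimes.

\section{Preliminary results}\label{s3}

\subsection{The homogenization formula}

For $\lambda>0$ let $\ell_\lambda(\gamma)$ be the Euclidean length of the curve $(\gamma,\lambda\varphi\circ\gamma)$, and let $d_\lambda$ be the associated path distance on $\R^m$. It is invariant under integer translations and nondecreasing in $\lambda$, and
$$|x-y|\le d_\lambda(x,y)\le\Lambda|x-y|,\qquad\Lambda=\sqrt{1+\lambda^2L^2}.$$
The next lemma is Burago's theorem \cite{Bu}. We repeat the proof, since we need the constant to be linear in $\Lambda$.

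\begin{lemma}\label{burago}
The limit $N_\lambda(w)=\lim_{T\to+\infty}d_\lambda(0,Tw)/T$ defines a norm, and
$$|d_\lambda(x,y)-N_\lambda(y-x)|\le(2m+1)\sqrt m\,\Lambda\qquad\text{for all }x,y\in\R^m.$$
\end{lemma}

\begin{proof}
Let $D(w)=d_\lambda(0,w)$ and $c=\sqrt m\,\Lambda$. Moving $x$ to a nearest integer point, we get
\begin{equation}\label{transl}
|d_\lambda(x,x+w)-D(w)|\le c.
\end{equation}
Hence $D+c$ is subadditive. It follows that $N_\lambda$ exists, is a norm, and satisfies $N_\lambda\le D+c$.

Let $w\ne0$ and let $\gamma:[0,1]\to\R^m$ join $0$ to $2w$. For $\xi\in S^m$, cut $[0,1]$ into consecutive intervals of lengths $\xi_0^2,\dots,\xi_m^2$, and let $v_0,\dots,v_m$ be the increments of $\gamma$ on them. The map $\xi\mapsto\sum_i{\rm sgn}(\xi_i)v_i$ is continuous and odd, so it has a zero by the Borsuk--Ulam theorem. At this zero the $v_i$ split into two groups, each with sum $w$. Therefore
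$$2D(w)\le\sum_iD(v_i)+(m-1)c\le\ell_\lambda(\gamma)+2mc.$$
This gives $2(D(w)-2mc)\le D(2w)-2mc$ and, by iteration, $D(w)-2mc\le N_\lambda(w)$. We conclude by \eqref{transl}.
\end{proof}

Set $N=\sup_\lambda N_\lambda$. This function is convex and lower semicontinuous, $W=\{N<+\infty\}$ is a linear subspace, and $N$ is a norm on $W$.

\begin{prop}\label{formula}
We have $\ph=N^2$.
\end{prop}

\begin{proof}
On a level set, $\ell_\lambda$ is the Euclidean length. By Lemma~\ref{burago} and H\"older's inequality,
$$N_\lambda(w)\le\psi^z_{T,r}(w)^{1/2}+\Lambda r+(2m+1)\sqrt m\,\Lambda/T .$$
Hence $N^2\le\ph^z$ for every $z$, and so $N^2\le\ph$.

For the converse, let $K=\{N\le1\}$, which is compact and convex. Fix $p\in\R^m$, and let $H=p\cdot w_0$ be the maximum of $p\cdot w$ on $K$. We look for $z$ and $w$ such that
\begin{equation}\label{support}
\ph^z(w)\le1,\qquad p\cdot w\ge H.
\end{equation}
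Let $M^z(T)$ be the maximum of $p\cdot(\gamma(T)-\gamma(0))$ over the $1$-Lipschitz curves $\gamma:[0,T]\to\{\varphi=z\}$. By periodicity and the Ascoli--Arzel\`a theorem, the maximum exists and is upper semicontinuous in $z$. It is also subadditive in $T$.

Fix $T$ and $\lambda\ge1$. For large $k\in\mathbb N$ there is a curve from $0$ to $kTw_0$, defined on $[0,kT]$, whose speed with respect to $\ell_\lambda$ is at most $1+1/\lambda$. On one of the $k$ consecutive intervals of length $T$, its increment $v$ satisfies $p\cdot v\ge TH$. Along that piece $\varphi$ oscillates by at most $2T/\lambda$. Translate the piece by an integer vector so that it starts in $[0,1]^m$, and let $\lambda\to+\infty$. A subsequence converges to a $1$-Lipschitz curve in a level set, so $M^z(T)\ge TH$ for some $z$.

The compact sets $\{z:M^z(2^j)\ge2^jH\}$ are thus non-empty, and they decrease with $j$ by subadditivity. Take $z$ in their intersection, and let $w$ be a cluster point of the mean velocities of maximizers for $M^z(2^j)$. Then \eqref{support} holds.

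Since $p$ is arbitrary, the closed convex set $\{\ph\le1\}$ contains $K$. A change of time scale gives $\psi^z_{T/s,sr}(sw)=s^2\psi^z_{T,r}(w)$, so $\ph$ is positively $2$-homogeneous. Hence $\ph\le N^2$.
\end{proof}

\subsection{Density of polygonal maps}

We call a map \emph{polygonal} if it is Lipschitz and takes its values in a finite union of segments.

\begin{prop}\label{density}
Let $2\le p<+\infty$ and let $u\in W^{1,p}(\Omega;\R^d)$ satisfy $\rank\nabla u\le1$ a.e. Then $u$ is a strong limit in $W^{1,p}(\Omega;\R^d)$ of polygonal maps.
\end{prop}

\begin{proof}
If $n=1$ or $d=1$, piecewise-affine approximation suffices. Let $n,d\ge2$ and $\mathcal E(u)=\sum_j\int_\Omega|\partial_ju|^pdx$. By uniform convexity, it is enough to find polygonal maps $w_k\to u$ in $L^p$ with $\limsup_k\mathcal E(w_k)\le\mathcal E(u)$.

We may assume that $u$ is defined, with the same properties, on a neighbourhood of $\overline\Omega$. Indeed, if $Y$ is a smooth vector field transversal to $\partial\Omega$ and pointing inwards, then the maps $u(x+tY(x))$ are of this kind for small $t>0$, and they converge to $u$ in $W^{1,p}(\Omega)$.

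\smallskip
\emph{Step 1: a grid in the domain.}
Take smooth maps $u_k$ with $\sum_k\|u_k-u\|_{W^{1,p}}<+\infty$ on a neighbourhood of $\overline\Omega$, and represent $u$ by their pointwise limit. For small $r>0$ and $\sigma\in[0,r)^n$, let $X$ be the union of the closed cubes of the grid $\sigma+r\Z^n$ that meet $\overline\Omega$. Let $X^i$ be its $i$-dimensional skeleton. By Fubini's theorem, for a.e.\ $\sigma$ we have $u_k\to u$ in $W^{1,p}$ of each edge and each $2$-face, and the tangential gradient of $u$ on the $2$-faces has rank at most one. Since $p\ge2$, this implies that
\begin{equation}\label{area}
\text{the tangential $2\times2$ minors of $\nabla u_k$ tend to $0$ in $L^1(X^2)$.}
\end{equation}

For an edge $e$, let $\ell(e)$ be the length of the curve $u|_e$. Let $\bar u$ be equal, on each cube, to the value of $u$ at the lowest vertex. The mean over $\sigma$ of $\|\bar u-u\|^p_{L^p(\Omega)}$ is $O(r^p)$. By H\"older's inequality, the mean of $r^{n-p}\sum_e\ell(e)^p$ is at most $\mathcal E(u)+o(1)$. We can thus choose $\sigma$ as above so that, as $r\to0$,
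\begin{equation}\label{grid}
r^{n-p}\sum_e\ell(e)^p+\frac1r\|\bar u-u\|^p_{L^p(\Omega)}\le\mathcal E(u)+o(1).
\end{equation}

Now fix $r$ and $\sigma$. We claim that for each $\theta\in(0,1)$ there is a polygonal map $w$ on $X$ with $|w-u|\le\theta$ on $X^0$ and such that, in each cube $Q$,
\begin{equation}\label{claim}
r|\partial_jw(x)|\le\sum_e\beta_e(x)(\ell(e)+\theta).
\end{equation}
Here $e$ runs over the edges of $Q$ parallel to the $x_j$-axis, and the $\beta_e$ are the weights of multilinear interpolation in the other variables. They are non-negative, their sum is $1$, and each has mean $2^{1-n}$.

The claim implies the proposition. Each edge lies in at most $2^{n-1}$ cubes, so Jensen's inequality gives $\mathcal E(w)\le r^{n-p}\sum_e(\ell(e)+\theta)^p$. Moreover,
$$\|w-\bar u\|^p_{L^p(\Omega)}\le C\theta^p+Cr^n\sum_e(\ell(e)+\theta)^p.$$
By \eqref{grid}, it suffices to let first $\theta\to0$ and then $r\to0$.

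\smallskip
\emph{Step 2: a graph of bounded complexity.}
Let $\eta>0$, and tile $\R^d$ by a translate of the standard grid of cubes of side $\eta$. Let $\Sigma$ be the union of the $(d-2)$-faces. Let $G$ be the graph that joins the centres of cubes with a common facet. Then $G$ is a deformation retract of $\R^d\setminus\Sigma$, by a retraction that preserves each cube.

Choose the translate uniformly at random. The probability that $u_k(X^2)$ meets $\Sigma$ is at most $\eta^{-2}$ times the sum of the areas of its projections on the coordinate planes. By \eqref{area} it tends to $0$ as $k\to+\infty$. The mean number of crossings of facets by the curves $u_k|_e$ is at most $\sqrt d/\eta$ times their total length. Hence, for every large $k$, we can choose the tiling so that
\begin{itemize}
\item $u_k(X^2)$ misses $\Sigma$, and $u_k(X^0)$ misses the facets;
\item the curves $u_k|_e$ cross the facets transversally, and at most $A/\eta$ times, where $A=4\sqrt d\sum_e(\ell(e)+1)$.
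\end{itemize}
The cubes visited by $u_k|_e$ define an edge path in $G$. Delete all backtracking from it. The resulting reduced paths have length at most $A$ and define a map $c:X^1\to G$. Since $u_k(X^2)$ misses $\Sigma$, the map $c$ is null-homotopic on the boundary of each $2$-face.

Let $\pi:\hat G\to G$ be the covering associated with the subgroup $c_*\pi_1(X^1)$. Let $\hat c:X^1\to\hat G$ be a lift of $c$, and let $\mathcal G$ be its image, a finite connected graph. The fundamental group of $\mathcal G$ is a free factor of that of $\hat G$, which injects into that of $G$. So $\hat c$ is null-homotopic in $\mathcal G$ on the boundaries of $2$-faces, and the first Betti numbers satisfy $b_1(\mathcal G)\le b_1(X^1)$.

Call \emph{nodes} the points of $\hat c(X^0)$ and the vertices of $\mathcal G$ of degree other than $2$. They cut $\mathcal G$ into \emph{arcs}. As the paths $\hat c|_e$ are reduced, each of them is a concatenation of whole arcs, and every vertex of degree $1$ belongs to $\hat c(X^0)$. The identity $\sum(\deg-2)=2b_1(\mathcal G)-2$ then shows that the number of arcs is at most
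$$M=3b_1(X^1)+2\,\#X^0 .$$
Note that $A$ and $M$ depend neither on $\eta$ nor on $k$.

\smallskip
\emph{Step 3: straightening the arcs.}
Choose $K\ge2$, then $\eta$, so that
$$(2M+1+\sqrt d)A/K\le\theta/2,\qquad(MK^M+\sqrt d)\eta\le\theta/2.$$
Then take $k$ so large that Step 2 applies, $|u_k-u|\le\theta/2$ on $X^0$, and each $u_k|_e$ has length at most $\ell(e)+\theta/2$.

One of the intervals $(K^i\eta,K^{i+1}\eta]$, $0\le i\le M$, contains the length of no arc. Put $s=K^i\eta$. Every arc is either \emph{short}, of length at most $s$, or \emph{long}, of length larger than $Ks$. Collapse to a point each connected component of the union of the nodes and the short arcs. We obtain a graph $\mathcal G'$, whose edges are the long arcs, and an induced map $c':X^1\to\mathcal G'$.

At a vertex of $\mathcal G'$, let $\pi'$ be the value of $\pi$ at one of the nodes collapsed to it. This differs by at most $Ms$ from the value of $\pi$ at any other such node. Give an edge of $\mathcal G'$ with end-points $q,q'$ the new length $|\pi'(q)-\pi'(q')|+s$, and extend $\pi'$ affinely to it. Then $\pi':\mathcal G'\to\R^d$ is $1$-Lipschitz, its image lies in a finite union of segments, and $|\pi'\circ c'-u|\le\theta$ on $X^0$.

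The path $\hat c|_e$ runs through at most $A/(Ks)$ long arcs, counted with multiplicity. The images under $\pi$ of their end-points are centres of cubes that $u_k|_e$ visits in the same order. Hence
\begin{equation}\label{newlength}
{\rm length}(c'|_e)\le{\rm length}(u_k|_e)+\frac A{Ks}\bigl((2M+1)s+\sqrt d\,\eta\bigr)\le\ell(e)+\theta .
\end{equation}

\smallskip
\emph{Step 4: extension to the cubes.}
The map $c'$ is null-homotopic on the boundaries of $2$-faces. Its restriction to the $1$-skeleton of a cube $Q$ therefore lifts to the universal covering of $\mathcal G'$, which is a metric tree. Extend the values of the lift from the vertices to all of $Q$ by constant-speed geodesic interpolation, first in $x_1$, then in $x_2$, and so on. In a tree, the distance between two constant-speed geodesics is a convex function of the parameter. Applying this at each stage and using \eqref{newlength}, we see that the speed of the extension in the direction $x_j$ obeys the bound \eqref{claim}.

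On a face of $Q$, the extension depends only on the values at the vertices of that face. Two lifts on the $1$-skeleton of the face differ by an isometric deck transformation. So the projections to $\mathcal G'$ of the extensions agree on common faces. Their composition with $\pi'$ is the map $w$ of the claim.
\end{proof}

\section{Proof of the homogenization theorem}\label{s4}

The assertion on $\ph$ in Theorem~\ref{main} follows from Proposition~\ref{formula}. Statements (i)--(iii) follow from the two bounds below.

\subsection{Lower bound}\label{lower}

Let $u_\e\to u$ in $L^2$. We may assume that $F_\e(u_\e)$ has a finite limit, so that $u_\e\rightharpoonup u$ in $H^1$. We may also assume that the functions
$$g_{\e,j}=\bigl|\partial_j\bigl(u_\e,\delta\varphi(u_\e/\e)\bigr)\bigr|$$
converge weakly in $L^2$ to some $g_j$. Fix $\mu,s>0$, and let $\mathbf e_j$ be the $j$-th coordinate vector. As soon as $\delta/\e\ge\mu$, Lemma~\ref{burago} gives, for a.e.\ $x$ with $\dist(x,\partial\Omega)>s$,
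$$N_\mu\bigl(u_\e(x+s\mathbf e_j)-u_\e(x)\bigr)\le\int_0^sg_{\e,j}(x+t\mathbf e_j)\,dt+C_\mu\e .$$
Let $\e\to0$, divide by $s$, and let $s\to0$ and then $\mu\to+\infty$. We get $N(\partial_ju)\le g_j$ a.e., whence
$$\lim_{\e\to0}F_\e(u_\e)\ge\sum_j\int_\Omega g_j^2\,dx\ge\int_\Omega\sum_j\ph(\partial_ju)\,dx .$$

It remains to prove that $\rank\nabla u\le1$ when $m=2$ and some component $\phi$ of $\varphi$ is not constant. Every smooth periodic $2$-form with zero mean is exact, so there is a smooth periodic $1$-form $\alpha$ with $\int_{(0,1)^2}\phi\,d\alpha=1$. Solving a Poisson equation with Lipschitz datum on the torus, we find a periodic $1$-form $\beta$ of class $C^1$ such that
$$dy_1\wedge dy_2=\phi\,d\alpha+d\beta .$$
Put $v=u_\e/\e$ and $h=\phi(v)$. Pull-back by an $H^1$ map commutes with $d$ on periodic $C^1$ forms of degree one, as is seen by smooth approximation. Hence, in the sense of distributions,
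$$du_\e^1\wedge du_\e^2=d\bigl(\e^2(h\,v^*\alpha+v^*\beta)\bigr)-\e^2\,dh\wedge v^*\alpha .$$
We have $\|\nabla v\|_{L^2}\le C/\e$ and $\|\nabla h\|_{L^2}\le C/\delta$. So the form under the differential is $O(\e)$ in $L^2$, and the last term is $O(\e/\delta)$ in $L^1$. The weak continuity of minors gives $du^1\wedge du^2=0$.

\subsection{Upper bound}\label{upper}

Let $F(u)<+\infty$. Then $u$ takes its values in a translate $y_0+W$, and we may assume $W\neq\{0\}$, since constant maps have zero energy. The functional $\int_\Omega\sum_jN(\partial_ju)^2dx$ is continuous on $H^1(\Omega;y_0+W)$, and the $\Gamma$-limsup is lower semicontinuous. By Proposition~\ref{density}, applied in $y_0+W$, we may therefore assume that $u$ is Lipschitz with values in a finite union of segments $P\subset y_0+W$.

Fix $\theta>0$, and subdivide $P$ into segments of length at most $\theta$ that meet only at their end-points. Let $[y,y']$ be one of them. By Lemma~\ref{burago} with $\lambda=\delta/\e$, the points of $V_\e$ above $y$ and $y'$ are joined in $V_\e$ by a curve of length at most
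$$N_\lambda(y'-y)+C\e\Lambda\le N(y'-y)+C(\e+L\delta).$$
Parametrize this curve on $[y,y']$ with constant speed. This defines a Lipschitz map $\Phi_\e:P\to V_\e$. Let $u_\e$ consist of the first $m$ components of $\Phi_\e\circ u$.

The number of segments is finite and $\delta\to0$. Hence
$$|\partial_j(\Phi_\e\circ u)|\le(1+o(1))N(\partial_ju)$$
a.e.\ on the preimage of each open segment, uniformly as $\e\to0$. On the preimage of an end-point the left-hand side vanishes a.e. Therefore $\limsup_\e F_\e(u_\e)\le F(u)$. Moreover $\limsup_\e\|u_\e-u\|_\infty\le C\theta$, where $C$ depends only on $N|_W$. A diagonal argument as $\theta\to0$ gives a recovery sequence. \qed

\section{Counterexamples}\label{s5}

In this section $m=3$ and $m'=1$, and periodic means $\Z^3$-periodic. We shall use Whitney's observation that every closed periodic set is the zero set of a non-negative periodic $C^\infty$ function.

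\subsection{Barriers and laminations}

We need the following consequence of a theorem of Bing \cite{Bi}: \emph{in the open shell between two concentric spheres of $\R^3$ there is a compact set that separates them and contains no arc.} Bing's separator is hereditarily indecomposable, which excludes arcs.

\begin{lemma}\label{barrier}
Let $B\subset B'\subset\R^3$ be periodic sets, possibly empty, with $B$ closed and $B'$ open. There is a closed periodic set $Z$, disjoint from $B$, such that
\begin{itemize}
\item[\rm(a)] a curve that misses $Z$ has diameter less than $1$ or lies in $B'$;
\item[\rm(b)] if $A$ is closed, every non-constant rectifiable curve in $A\cup Z$ lies in $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Cover $\R^3\setminus B'$ with the integer translates of finitely many open balls of radius less than $1/4$, whose concentric doubles miss $B$. Take a Bing separator between each ball and its double, and let $Z$ be the union of the translates of these sets. Then (a) holds. By Baire's theorem, an arc in $Z$ would have a subarc in a single separator, so all curves in $Z$ are constant. Now parametrize a curve as in (b) by arc length. The set of parameters at which it is not in $A$ is open and is mapped into $Z$, so it is empty.
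\end{proof}

Next, let $h:\mathbb N\to\Z^2$ have bounded increments. We construct a closed periodic set made of disjoint curves that imitate the graph of $h$.

Let $\mathcal X$ be the set of two-sided sequences $\omega$ all of whose finite blocks occur in the sequence of increments of $h$. It is non-empty, compact and totally disconnected, and the shift $\sigma$ is a homeomorphism of $\mathcal X$. Define $S_i(\omega)$ for $i\in\Z$ by $S_0=0$ and $S_{i+1}-S_i=\omega_i$. Fix a continuous injection $\iota$ of $\mathcal X$ into a Cantor subset of $[0,\frac1{10}]$ of zero logarithmic capacity.

Given $\omega$, write $\omega_0=(p,q)$, $\zeta=\iota(\omega)$ and $\zeta'=\iota(\sigma\omega)$. Consider the polygonal line with vertices
\begin{gather*}
(0,\zeta,\tfrac12),\quad(\tfrac14,\zeta,\tfrac12+q),\quad(\tfrac12,\zeta,\tfrac12+q+\zeta),\\
(\tfrac34,\zeta'+p,\tfrac12+q+\zeta),\quad(1,\zeta'+p,\tfrac12+q).
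\end{gather*}
It ends where an integer translate of the line of $\sigma\omega$ begins. Continuing in both directions, we obtain a Lipschitz graph $\gamma_\omega$ over the $y_1$-axis. We call \emph{leaves} the integer translates of these graphs, and denote by $\mathcal L$ their union, which is closed.

For each $y_1\in[0,1)$, one of the other two coordinates, taken modulo $1$, determines $\omega$. Hence $\mathcal L/\Z^3$ is homeomorphic to the mapping torus of $\sigma$. Since $\mathcal X$ is totally disconnected, \emph{every curve in $\mathcal L$ lies in a single leaf}.

\begin{example}[the tolerance in the cell formula must be unbounded]\label{koch}
Let $b=\log3/\log4$. Sampling the unbounded von Koch curve at integer times and rounding, we obtain $h:\mathbb N\to\Z^2$ with
$$C^{-1}|i-j|^b-C\le|h(i)-h(j)|\le C|i-j|^b .$$
Take $Z$ from Lemma~\ref{barrier} with $B'=\emptyset$, and a smooth periodic $\varphi$ with zero set $\mathcal L\cup Z$. Testing \eqref{cell} with a leaf gives $\ph(\mathbf e_1)<+\infty$.

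On the other hand, a rectifiable curve in a level set has diameter less than $1$ or lies in a leaf. In the latter case its increment $(t,v)\in\R\times\R^2$ satisfies
$$C^{-1}|t|^b-C\le|v|\le C(1+|t|^b).$$
Suppose that such increments lie at bounded distance from $Tw$ for arbitrarily large $T$. The second inequality makes $w$ parallel to $\mathbf e_1$, and then the first gives $w=0$. So the cell formula of \cite{BCC} yields $+\infty$ for every $z$ and every $w\ne0$, and by Theorem~\ref{main} it does not describe the $\Gamma$-limit.
\end{example}

\subsection{A profile with two regimes}

We now construct the profile of Theorem~\ref{sharp}. The only cheap way to move in the direction $y_1$ will be along leaves whose height wanders. A map close to $u_0$ will be able to use them only if $\delta$ is small enough. Let $a$ be a large integer, to be chosen later.

\smallskip
\emph{The leaves.}
Let $b_k(i)$ be the binary digits of $i\in\mathbb N$, and set
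$$H(i)=\#\{k\ge0:b_k(i)\ne b_{k+1}(i)\}.$$
This is the number of ones in the Gray code of $i$, so $|H(i+1)-H(i)|=1$. As $i$ ranges over a block $[q2^j,(q+1)2^j)$, the difference $H(i)-H(q)$ has the binomial distribution with parameters $j$ and $1/2$. In particular it lies in $[0,j]$, and takes each value with frequency at most $j^{-1/2}$.

Let $\mathcal L$ be the set associated with $h=(0,H)$, and regard $S_i$ as a scalar. For all $\omega\in\mathcal X$ we get
\begin{equation}\label{log}
|S_i(\omega)|\le2+\log_2(1+|i|).
\end{equation}
Moreover, if $I$ consists of $l$ consecutive integers and $J$ is an interval of length $R$, then
\begin{equation}\label{wander}
\#\{i\in I:S_i(\omega)\in J\}\le2^{j+1}+l(R+1)j^{-1/2}\qquad\text{for all }j\ge1 .
\end{equation}
For fixed $R$ this number is $o(l)$, uniformly in $\omega$, $I$ and $J$. Note also that $|\gamma_\omega'|^2\le17$.

\smallskip
\emph{The corrugation.}
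Let $g$ be a smooth $1$-periodic function supported in $[\frac12,\frac34]+\Z$, with $|g|\le\frac1{20}$, which takes the values $\pm\frac1{20}$ alternately at $20a+1$ points of $[\frac12,\frac34]$. We can take $|g'|\le C_0a$ with an absolute constant $C_0$. Set
$$\tau(y)=y_3-g(y_1).$$
If a curve crosses a zone $\{k+\frac12\le y_1\le k+\frac34\}$ while $\tau$ stays in an interval of length $\frac1{20}$, then its length is at least $a$.

\smallskip
\emph{The sheets.}
The set $E=(\{\frac18\}\times\iota(\mathcal X))+\Z^2$ has zero capacity in the plane. Summing a series of cut-off functions, we find a continuous periodic $\rho:\R^2\to[0,+\infty]$ that is infinite exactly on $E$, is smooth elsewhere, vanishes at distance larger than $\frac1{10}$ from $E$, and satisfies $\int_{(0,1)^2}|\nabla\rho|^2\le1$.

Let $\Psi$ be a sawtooth function on $[0,+\infty)$ with slopes $\pm1$, vanishing at the integers, whose teeth are so small that
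$$0\le\Psi(s)\le\min\{\tfrac1{10},\dist(\{\rho\le s\},E)\}.$$
Put $\chi=\Psi\circ\rho$ outside $E$, and $\chi=0$ on $E$. Then $\chi$ is continuous and $0\le\chi\le\dist(\cdot,E)$. Being the limit of $\Psi(\min\{\rho,k\})$, it belongs to $H^1_{\rm loc}$, with $|\nabla\chi|\le|\nabla\rho|$. Define
$$\mathcal S=\{y:\tau(y)-\chi(y_1,y_2)\in\Z\}.$$

The set $\mathcal L\cap\mathcal S$ consists exactly of the points of $\mathcal S$ above $E$. Indeed, let $y\in\mathcal L$. If $y_1\in[\frac14,1]$, then $\chi=0$ and $\tau(y)\in[0.45,0.65]+\Z$. If $y_1\in[0,\frac14]$, then $\dist(\tau(y),\Z)=4|y_1-\frac18|$, while $\chi\le|y_1-\frac18|$.

Along a curve in $\mathcal S\setminus\mathcal L$ that tends to a point of $\mathcal L$, the function $\rho$ tends to $+\infty$. So $\chi$, and hence $\tau$, has infinite variation on it. It follows that \emph{a rectifiable curve in $\mathcal L\cup\mathcal S$ lies in a leaf or in $\mathcal S$}.

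\smallskip
\emph{The profile.}
Let
\begin{align*}
B'&=\{y:\dist(\tau(y),\tfrac14+\Z)<\tfrac1{40}\},\\
B&=\{y:\dist(\tau(y),\tfrac14+\Z)\le\tfrac1{100},\ y_1\text{ or }y_2\text{ belongs to }[\tfrac12,\tfrac34]+\Z\},
\end{align*}
and take $Z$ from Lemma~\ref{barrier}. On $\mathcal L$ we have $y_2\in[0,\frac1{10}]+\Z$, and on $\mathcal S$ we have $\tau\in[0,\frac1{10}]+\Z$. Together with the bound for $\tau$ on $\mathcal L$ given above, this shows that $B$ misses $\mathcal L\cup\mathcal S\cup Z$. We can therefore choose a smooth periodic $\varphi\ge0$ such that
$$\{\varphi=0\}=\mathcal L\cup\mathcal S\cup Z,\qquad\varphi=\tau-\lfloor\tau\rfloor\ \text{ near }B.$$

\begin{lemma}\label{count}
For each $M\ge1$ there are $\ell=\ell(M)\ge1$ and $\kappa=\kappa(M)\in(0,1]$ with the following property. Let $\gamma$ be a curve of length at most $\ell$ on which $\varphi$ oscillates by at most $\kappa$. Then, for all $\alpha,t\in\R$, the curve meets at most $2\ell/a$ of the sets
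$$\Pi_i=\{y:y_1=\alpha+i,\ |y_3-t|\le M\},\qquad i\in\Z.$$
\end{lemma}

\begin{proof}
Suppose first that $\varphi$ is constant on $\gamma$. By Lemma~\ref{barrier}, either $\gamma$ has diameter less than $1$, or it lies in $B'$, in $\mathcal S$ or in a leaf. A curve that meets $q$ of the sets $\Pi_i$ crosses at least $q-2$ corrugated zones. So $q\le\ell/a+2$ in the first three cases. In the last case $q=o(\ell)$, by \eqref{wander} with $R=2M+4$. Fix $\ell$ so large that $q\le2\ell/a$ in all cases.

If no $\kappa$ were suitable, there would be counterexamples on which the oscillation of $\varphi$ tends to $0$. By periodicity we may assume that they start in $[0,1]^3$ and that $\alpha\in[0,1]$. Then $t$ and the relevant indices $i$ are bounded. By the Ascoli--Arzel\`a theorem we would get a counterexample on which $\varphi$ is constant.
\end{proof}

Choose $M=M_\e\to+\infty$ so slowly that
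\begin{equation}\label{slow}
\e\,\ell(M)\bigl(1+M/\kappa(M)\bigr)\to0,
\end{equation}
and set $\delta_0=M^{-1/2}$. Then $\e\ll\delta_0\ll1$.

\subsection{Proof of Theorem \ref{sharp}}

It suffices to treat $m=3$ and $m'=1$. In general one lets $\varphi$ be independent of the other variables, and sets its other components equal to $0$.

\smallskip
\emph{Step 1: lower bound for $\delta\ge\delta_0$.}
Let first $n=2$, and let $\Omega$ be a square of side $r$, parallel to the axes. Suppose that, along a sequence, $u_\e\to u_0$ in $L^2$ and $F_\e(u_\e)\le Ar^2$. We shall prove that $A\ge a^2/288$. As $F_\e$ is continuous on $H^1$, we may take $u_\e$ smooth. Put $v=u_\e/\e$. With constants $C$ independent of $\e$, we have
$$\|\nabla v\|_{L^2}\le C/\e,\qquad\|\nabla(\varphi\circ v)\|_{L^2}\le C\sqrt M .$$

By Chebyshev's inequality, within distance $r/4$ of each side of the square there is a parallel segment on which the one-dimensional energy is at most $8Ar$ and $u_\e-u_0\to0$ in $L^2$. On these segments the convergence is then uniform. They bound a rectangle $Q$ whose sides have length at least $r/2$.

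For $j=1,2$, let $D_j(\alpha,\beta)$ be the number of points of $Q$ at which $v^j\in\alpha+\Z$ and $\tau(v)\in\beta+\Z$. Since $\nabla\varphi=\nabla\tau$ on $B$, the area formula gives
$$\int_{1/2}^{3/4}\!\!\int_{0.24}^{0.26}D_j\,d\beta\,d\alpha\le\int_Q|\nabla v^j|\,|\nabla(\varphi\circ v)|\,dx\le\frac{C\sqrt M}\e .$$
Choose $\alpha_j,\beta_j$ with $D_j(\alpha_j,\beta_j)\le C\sqrt M/\e$, and such that all the numbers $\alpha_j+i$ are regular values of $v^j$ and of its restrictions to the sides of $Q$.

There are at least $(r/2-o(1))/\e$ integers $i$ for which $\{v^1=\alpha_1+i\}$ separates the left side of $Q$ from the right one. Each such level set contains an arc $\Gamma_i$ that joins the bottom side to the top one. If $\Gamma_i$ contains $q$ of the points counted by $D_1$, then $\tau(v)$ oscillates on it by at most $q+1$, and $v^3$ by at most $q+2$. The arcs are disjoint. Hence, for small $\e$, there are at least $r/(3\e)$ of them on which $v^3$ oscillates by at most $C\sqrt M$. We call these arcs good.

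The same argument applied to $v^2$ gives an arc $\Gamma'$, joining the left side to the right one, on which $v^3$ oscillates by at most $C\sqrt M$. Let $t$ be a value of $v^3$ on $\Gamma'$. Every $\Gamma_i$ meets $\Gamma'$, so $|v^3-t|\le C\sqrt M\le M$ on all the good arcs. Consequently the restriction $\gamma$ of $v$ to the bottom side of $Q$ meets at least $r/(3\e)$ of the sets $\Pi_i$ of Lemma~\ref{count}, with $\alpha=\alpha_1$.

The length of $\gamma$ is at most $r\sqrt{8A}/\e$, and the variation of $\varphi\circ\gamma$ is at most $C\sqrt M\le M$. We can thus cut $\gamma$ into at most $r\sqrt{8A}/(\e\ell)+M/\kappa+1$ pieces to which Lemma~\ref{count} applies. This gives
$$\frac r{3\e}\le\frac{2\ell}a\Bigl(\frac{r\sqrt{8A}}{\e\ell}+\frac M\kappa+1\Bigr).$$
Multiplying by $\e$ and using \eqref{slow}, we obtain $A\ge a^2/288$.

For a cube in $\R^n$, apply this result to the sections parallel to the $(x_1,x_2)$-plane and use Fatou's lemma. Exhausting a general $\Omega$ by disjoint cubes, we conclude that
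\begin{equation}\label{c2}
\Gamma\hbox{-}\liminf F_\e(u_0)\ge c_2|\Omega|,\qquad c_2=a^2/288 .
\end{equation}

\smallskip
\emph{Step 2: two affine maps.}
Let $\xi_0x=(x_1,0,0)$ and $\xi_1x=(x_1,ax_2,0)$. Fix $\omega\in\mathcal X$ and set
\begin{align*}
U^0_\e(x)&=\e\gamma_\omega(x_1/\e),\\
U^1_\e(x)&=\bigl(x_1,\ ax_2,\ \e g(x_1/\e)+\e\chi(x_1/\e,ax_2/\e)\bigr).
\end{align*}
Then $\varphi(U^i_\e/\e)=0$. By \eqref{log}, $U^i_\e-\xi_ix=O(\eta)$ on bounded sets, where $\eta=\e|\log\e|$. Moreover $|\nabla U^0_\e|^2\le17$, and $|\nabla U^1_\e|^2$ is $\e$-periodic with mean at most $C_1a^2$, for an absolute constant $C_1$. Hence, for every choice of $\delta$,
\begin{equation}\label{affine}
\Gamma\hbox{-}\limsup F_\e(\xi_0x)\le17|\Omega|,\qquad\Gamma\hbox{-}\limsup F_\e(\xi_1x)\le C_1a^2|\Omega|.
\end{equation}
We now fix $a$ so large that $c_1=17+C_1a<c_2$.

Let $u_k(x)=(x_1,h_k(x_2),0)$, where $h_k(0)=0$ and $h_k'$ is $1/k$-periodic, equal to $a$ on $(0,\frac1{ak})$ and to $0$ on $(\frac1{ak},\frac1k)$. Then $u_k\to u_0$ uniformly. The gradient of $u_k$ takes only the values $\xi_0$ and $\xi_1$, the latter on a fraction of $\Omega$ that tends to $1/a$.

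Suppose that $\delta\ge\delta_0$ and that a subsequence of $F_\e$ has a $\Gamma$-limit of the form $\int_\Omega f(\nabla u)\,dx$. By \eqref{affine}, $f(\xi_0)\le17$ and $f(\xi_1)\le C_1a^2$. By lower semicontinuity along $u_k$, the limit at $u_0$ is at most $c_1|\Omega|$. This contradicts \eqref{c2}, and (ii) is proved.

\smallskip
\emph{Step 3: upper bound for small $\delta$.}
Fix $k$. On each strip where $\nabla u_k=\xi_i$, take $U^i_\e$ plus a vector of $\e\Z^3$, chosen so that the sum differs from $u_k$ by $O(\eta)$. Join the maps on adjacent strips by linear interpolation in $x_2$, across a layer of width $\eta$. Since $\eta\ge\e$, the Dirichlet integral on the layers is $O(\eta)$. Their contribution to $F_\e$ is thus $O(\eta\delta^2/\e^2)$, which tends to $0$ under the assumption in (i). Therefore
$$\limsup_{k\to+\infty}\ \Gamma\hbox{-}\limsup_{\e\to0}F_\e(u_k)\le c_1|\Omega|,$$
and (i) follows from the lower semicontinuity of the $\Gamma$-limsup. \qed

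\section{An application: maps with values in periodic networks}\label{s6}

Let $\mathcal N\subset\R^m$ be a connected, $\Z^m$-periodic, locally finite union of segments, with path distance $d$. By subadditivity it has a stable norm $\|\cdot\|$: if $y_\e,y'_\e\in\e\mathcal N$ tend to $y,y'$, then
\begin{equation}\label{stable}
\e\,d(y_\e/\e,y'_\e/\e)\to\|y'-y\|.
\end{equation}
The square network with $n=m=2$ is treated in \cite{BKS}, where the role of the stable norm for other networks is anticipated. Proposition~\ref{density} gives the general statement.

\begin{thm}
Let $2\le p<+\infty$. The functionals equal to $\int_\Omega|\nabla u|^pdx$ on $W^{1,p}(\Omega;\e\mathcal N)$, and to $+\infty$ elsewhere, $\Gamma$-converge in $L^p(\Omega;\R^m)$. The limit is
$$\int_\Omega\Bigl(\sum_{j=1}^n\|\partial_ju\|^2\Bigr)^{p/2}dx$$
if $u\in W^{1,p}(\Omega;\R^m)$ and $\rank\nabla u\le1$ a.e., and $+\infty$ otherwise.
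\end{thm}

\begin{proof}
Let $u_\e\to u$ in $L^p$ and a.e., with bounded energy. The $2\times2$ minors of $\nabla u_\e$ vanish, and since $p\ge2$ so do those of $\nabla u$. Let $g_j$ be the weak limit in $L^p$ of $|\partial_ju_\e|$, along a subsequence. The argument of Section~\ref{lower}, with \eqref{stable} and Fatou's lemma in place of Lemma~\ref{burago}, gives $\|\partial_ju\|\le g_j$. The lower bound follows from the convexity of $g\mapsto(\sum_jg_j^2)^{p/2}$.

For the upper bound we may assume that $u$ is polygonal, by Proposition~\ref{density}. Subdivide its image as in Section~\ref{upper}. Let $\Phi_\e$ send each end-point to a nearest point of $\e\mathcal N$, and each segment, with constant speed, to a shortest path between the images of its end-points. By \eqref{stable} we have $|\partial_j(\Phi_\e\circ u)|\le(1+o(1))\|\partial_ju\|$, and we conclude as in Section~\ref{upper}.
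\end{proof}

\end{document}
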